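\documentstyle[aps,12pt,preprint]{revtex}
\draft

\title{The Minimum Radius of Relativistic Charged Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
It is proven that a regular static ball of charged perfect fluid with non-negative energy
density, mass $M$, charge $|Q_0|<M$ and radius $R$ outside the horizon exists if and only if
$81M/R<36Z-4+7\sqrt{40+9Z}$, where $Z=Q_0^2/R^2$. In particular
$R>M+(7\sqrt3/12)\sqrt{M^2-Q_0^2}$, and the constant cannot be increased. The exact condition
is also found when the interior charge has a prescribed upper bound, and hence when the charge
density has one sign. The latter is the charged form of Bondi's limit
$2M/R<12\sqrt2-16$. No equation of state, monotonicity of the density or upper bound on the
pressure is assumed. Every allowed $(M,Q_0,R)$ is realized by a smooth ball with positive
density and pressure.
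\end{abstract}

\section{Introduction}
\label{sec1}

In 1959, Buchdahl$^{\cite{Buch}}$ obtained $2M/R<8/9$ for an uncharged fluid ball whose density
does not grow outwards. In 1964, Bondi$^{\cite{Bondi}}$ kept only the sign of the density and
arrived at the limit $2M/R=12\sqrt2-16$. Karageorgis and Stalker$^{\cite{KS}}$ later proved this
limit and its sharpness rigorously.

A charged ball can come arbitrarily close to its horizon size $R_+=M+\sqrt{M^2-Q_0^2}$ when its
charge $Q_0$ tends to $M$$^{\cite{FYF,FLY}}$. In 1999, Yu and Liu$^{\cite{YL}}$ showed that for
$|Q_0|<M$ a gap always remains, assuming only a perfect fluid with non-negative energy density.
The relative gap given by their proof is at most of order $1-Q_0^2/M^2$. In 2007, Giuliani and
Rothman$^{\cite{GR}}$ reworked that proof for positive charge density and pressure. They found
$R\ge M+(1+\varepsilon_0)\sqrt{M^2-Q_0^2}$ with $\varepsilon_0\simeq1/264$, and remarked that
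this constant is not the best one.

Stronger bounds have required further hypotheses. Those of Refs.~\cite{GR,MDH,BH} rest on
conditions on the mass and charge profiles. In 2008, Andr\'easson$^{\cite{And}}$ proved the sharp
inequality $\sqrt M\le\sqrt R/3+\sqrt{R/9+Q_0^2/3R}$ under an energy condition which for a
perfect fluid reads $0\le3p\le\rho$. He left the general isotropic case untreated, and
considered an equally transparent inequality unlikely under other conditions. Some fluid balls
saturate his inequality$^{\cite{LZ}}$, and others violate it$^{\cite{Dev}}$.

The aim of this work is to find the true minimum radius under the assumptions of Yu and Liu. We
obtain a necessary and sufficient condition on $(M,Q_0,R)$ in closed form. Since the most compact
balls contain charges of both signs, we also solve the problem when the interior charge is
bounded by a given constant. This includes charge densities of one sign. The phase plane
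description that we use is due to Bondi and to Karageorgis and Stalker, and was carried over to
charged matter by Andr\'easson.

Section \ref{sec2} reduces the field equations and introduces a family of comparison solutions.
Section \ref{sec3} contains the theorem and its proof. Section \ref{sec4} compares the result
with the earlier bounds and describes the limiting configurations.

\section{The Argument}
\label{sec2}

We take $G=c=1$ and write the metric as
\begin{equation}
ds^2=-e^\nu dt^2+e^\lambda dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\end{equation}
Let $\rho$ and $p$ be the energy density and the pressure of the fluid, and let $Q(r)$ be the
charge enclosed by the sphere of radius $r$. The static field equations are$^{\cite{Beken,YL}}$
\begin{eqnarray}
1-e^{-\lambda}(1-r\lambda')&=&8\pi r^2\rho+\frac{Q^2}{r^2}, \label{E1}\\
e^{-\lambda}(1+r\nu')-1&=&8\pi r^2p-\frac{Q^2}{r^2}, \label{E2}\\
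\frac{r^2e^{-\lambda}}2\left(\nu''+\frac{\nu'^2}2+\frac{\nu'-\lambda'}r
-\frac{\nu'\lambda'}2\right)&=&8\pi r^2p+\frac{Q^2}{r^2}. \label{E3}
\end{eqnarray}
We introduce the dimensionless variables
\begin{equation}
a=e^{-\lambda/2},\qquad w=a\left(1+\frac{r\nu'}2\right),\qquad
z=\frac{Q^2}{r^2},\qquad \mu=8\pi r^2\rho .
\end{equation}
With no point mass at the center, (\ref{E1}) gives
\begin{equation}
r(1-a^2)=\int_0^r(\mu+z)\,dx,\qquad 2raa'=1-a^2-z-\mu, \label{aeq}
\end{equation}
and (\ref{E2}) determines the pressure,
\begin{equation}
8\pi r^2p=2aw-1-a^2+z. \label{peq}
\end{equation}
The LHS of (\ref{E3}) equals $raw'+(w-a)^2$. Hence the remaining field equation is
\begin{equation}
rw'=f(a,w,z),\qquad f(a,w,z)\equiv4w-2a-\frac{1+w^2-2z}a. \label{weq}
\end{equation}
The charge cancels from the equation for the combination $v=w+4a$:
\begin{equation}
rv'=g(a,v)-\frac{2\mu}a,\qquad g(a,v)\equiv\frac{1-(v-6a)^2}a. \label{veq}
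\end{equation}
In the notation of Ref.~\cite{KS}, applied to the total stress tensor, $4w^2$ and $4v^2$ are the
members $n=1$ and $n=9$ of the family $w_n$. The first is the function used there for Bondi's
limit.

Throughout the paper $|Q_0|<M$, $R>R_+$ and $Z\equiv Q_0^2/R^2$, so that $Z<1$. Matching to the
Reissner-Nordstr\"om metric at $r=R$ requires $Q(R)=Q_0$, $e^{\nu(R)}=a_R^2$ and
\begin{equation}
a(R)=a_R\equiv\sqrt{1-\frac{2M}R+Z},\qquad
w(R)=w_R\equiv\frac{1-M/R}{a_R}=\frac{1+a_R^2-Z}{2a_R}. \label{bc}
\end{equation}
By (\ref{peq}), the last condition says that $p(R)=0$. We have $0<a_R<1<w_R$, and
\begin{eqnarray}
a_R&=&w_R-\sqrt{w_R^2-1+Z}, \label{aw}\\
\frac MR&=&1-w_R^2+w_R\sqrt{w_R^2-1+Z}, \label{Mw}\\
R-M&=&\frac{w_R}{\sqrt{w_R^2-1}}\,\sqrt{M^2-Q_0^2}. \label{Rw}
\end{eqnarray}
The RHS of (\ref{Mw}) increases strictly with $w_R$, and that of (\ref{Rw}) decreases strictly.
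The problem is therefore to find how large $w_R$ can be.

By a {\it ball} we mean a solution of (\ref{aeq})--(\ref{weq}) which obeys the matching
conditions and the acceptability conditions of Ref.~\cite{YL}:
\begin{equation}
\rho\ge0,\qquad a>0\ \ {\rm on}\ (0,R],\qquad
e^\nu\ \mbox{continuous and positive on}\ [0,R]. \label{pac}
\end{equation}
Here $\rho$ is piecewise continuous, $Q$ is continuous, and $a$ and $w$ are continuous and
piecewise $C^1$ on $(0,R]$. No sign is prescribed for $p$ or $Q'$. Every ball satisfies
\begin{equation}
a\le1,\qquad w(r_k)<3\ \ \mbox{for some sequence}\ r_k\to0. \label{start}
\end{equation}
The first statement follows from (\ref{aeq}). If the second were false, then
$r\nu'/2=w/a-1\ge2$ near the center, and $e^\nu$ would tend to zero there.

We shall compare a ball with special solutions. Fix a charge $Q_*>0$ and put
$\zeta(r)=Q_*^2/r^2$. For $s>0$, let $a=A(r,s)$, $w=U(r,s)$ solve the differential equations in
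(\ref{aeq}) and (\ref{weq}) for $r\ge s$, with
\begin{equation}
\mu=0,\qquad z=\zeta,\qquad A(s,s)=1,\qquad U(s,s)=3.
\end{equation}
These solutions are explicit:
\begin{eqnarray}
A(r,s)^2&=&1-\frac{Q_*^2}r\left(\frac1s-\frac1r\right), \label{A}\\
U(r,s)&=&\frac1{A(r,s)}\left(1-\frac{Q_*^2}{2rs}\right)+\frac{r^2}{A(r,s)^2J(r,s)}, \label{U}\\
J(r,s)&=&\frac{2s^4}{4s^2+Q_*^2}+\int_s^r\frac{x\,dx}{A(x,s)^3}. \label{J}
\end{eqnarray}
Indeed, the first term $U_0$ of (\ref{U}) belongs to a Reissner-Nordstr\"om metric, so it solves
(\ref{weq}), and it obeys $rA'=U_0-A$. The second term $\eta$ then satisfies
$rA\eta'=(4A-2U_0)\eta-\eta^2$, which makes $U_0+\eta$ a solution too. At $r=s$ the two terms are
$1-\zeta/2$ and $2+\zeta/2$.

The solutions are defined on the set $D$ of pairs $(r,s)$ such that $0<s\le r$ and $A(x,s)^2>0$
for all $x\in[s,r]$. This set is relatively open in $\{0<s\le r\}$. A subscript $s$ will denote
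$\partial/\partial s$. Since
\begin{equation}
A_s=\frac{Q_*^2}{2rs^2A}>0, \label{As}
\end{equation}
a pair stays in $D$ when $s$ is increased towards $r$. For $0<a\le1$ we define
\begin{equation}
W(r,a)=\max\{U(r,s):\ (r,s)\in D,\ A(r,s)\ge a\}. \label{W}
\end{equation}
For $0<Z<1$ we also define
\begin{equation}
W_1(Z)=\max\{U(1,s):\ \sqrt Z/2<s\le1\},\qquad\mbox{with }Q_*^2=Z. \label{W1}
\end{equation}
Lemma 1 below shows that these maxima exist.

\section{The Proof}
\label{sec3}

Our result is the following.

THEOREM: Let $|Q_0|<M$ and $R>R_+$.

(a) A ball with parameters $(M,Q_0,R)$ exists if and only if $w_R+4a_R<7$, that is,
\begin{equation}
\frac MR<\frac{36Z-4+7\sqrt{40+9Z}}{81}. \label{main}
\end{equation}

(b) Let $Q_*>0$ and $Q_*\ge|Q_0|$. Such a ball with $|Q(r)|\le Q_*$ everywhere exists if and only
if $w_R<W(R,a_R)$.

(c) Let $Q_0\ne0$. Such a ball with charge density of one sign, that is, with $Q(r)$ monotone,
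exists if and only if $w_R<W_1(Z)$, that is,
\begin{equation}
\frac MR<1-W_1^2+W_1\sqrt{W_1^2-1+Z}. \label{onesign}
\end{equation}
With $\gamma=6\ln\frac32-2=0.4327\ldots$, we have
\begin{equation}
3<W_1(Z)\le3+\gamma Z,\qquad W_1(Z)=3+\gamma Z+O(Z^2)\quad{\rm as}\ Z\to0. \label{W1est}
\end{equation}

In each case the ball can be chosen smooth everywhere, with $\rho>0$ and $p>0$ for $r<R$.

\medskip
The proof rests on four lemmas.

\medskip
LEMMA 1: The maxima (\ref{W}) and (\ref{W1}) exist, $W\ge3$, and $W$ is continuous.

PROOF OF LEMMA 1: Let $S$ be the set where $0<s\le r$ and the RHS of (\ref{A}) is positive. The
quadratic $x^2A^2=x^2-Q_*^2x/s+Q_*^2$ has real zeros exactly when $s\le Q_*/2$. In that case $Q_*$
lies between the zeros and $s$ lies below them. So a point of $S$ is outside $D$ exactly when
$s\le Q_*/2$ and $r>Q_*$.

Let points of $D$ approach such a point. Then $s\to Q_*/2$ and $A(x,s)\to|1-Q_*/x|$. By Fatou's
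lemma $J\to\infty$, and so $U\to1$. Therefore the function $\hat U$, equal to $\max(U,3)$ on $D$
and to $3$ on the rest of $S$, is continuous on $S$. Because $U(r,r)=3$, the number $W(r,a)$ is
the maximum of $\hat U(r,s)$ over the interval
\[
\frac{rQ_*^2}{Q_*^2+r^2(1-a^2)}\le s\le r ,
\]
whose end points are continuous in $(r,a)$. Likewise $W_1$ is the maximum of $\hat U(1,s)$ over
$[\sqrt Z/2,1]$. The assertions follow.

\medskip
LEMMA 2: Let $(r,s)\in D$ and $U(r,s)\ge3$. Put $\sigma=U_s/A_s$ and $h=1+U^2-2\zeta-2A^2$. Then

(i) $U(x,s)\ge3$ for all $x\in[s,r]$;

(ii) $\sigma(r,s)\ge-4$, with equality if $r=s$;

(iii) if $\sigma(r,s)\ge0$, then $h(r,s)\ge0$;

(iv) $U(r,s)\le3+\gamma\zeta(r)$ and $A(r,s)>1-\frac35\zeta(r)$.

PROOF OF LEMMA 2: We work on $s\le x\le r$ and denote $xA\,\partial/\partial x$ by a dot. Thus
\begin{equation}
\dot\zeta=-2A\zeta,\qquad2\dot A=1-A^2-\zeta,\qquad\dot U=4A(U-A)-h. \label{dots}
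\end{equation}

(i) The function $\omega=U-3$ vanishes at $x=s$ and obeys
\begin{equation}
\dot\omega+(U+3-4A)\omega=2\zeta-2(1-A)(5-A)
=2\zeta\left[1-\left(\frac xs-1\right)\frac{5-A}{1+A}\right], \label{om}
\end{equation}
where $1-A^2=\zeta(x/s-1)$ has been used. For $x\le2s$ the function $A$ decreases, so the square
bracket decreases strictly from $1$. For $x\ge2s$ the bracket is negative. Hence $\omega$,
multiplied by a positive integrating factor, first increases and afterwards can only decrease.
Being non-negative at $r$, it is non-negative on $[s,r]$.

(ii) By (\ref{veq}), $V=U+4A$ solves $xV'=g(A,V)$. From $V(s,s)=7$ and $g(1,7)=0$ we get
$V_s(s,s)=0$. Differentiation with respect to $s$ gives
\begin{equation}
xV_s'=\left(12-\frac{2V}A\right)V_s+\frac{V^2-1-36A^2}{A^2}\,A_s .
\end{equation}
By (i), $V\ge3+4A$, so $V^2-1-36A^2\ge8+24A-20A^2>0$. Therefore $V_s=(\sigma+4)A_s\ge0$.

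(iii) From (\ref{dots}) and (i),
\begin{equation}
\dot h+2Uh=A\left[8U(U-A)+6\zeta-2(1-A^2)\right]>0 .
\end{equation}
So if $h(r,s)<0$, then $h<0$ on all of $[s,r]$. On the other hand, (\ref{weq}) gives
\begin{equation}
xU_s'=\left(4-\frac{2U}A\right)U_s+\frac h{A^2}\,A_s ,
\end{equation}
and $U_s(s,s)<0$ by (ii). Thus $h(r,s)<0$ forces $U_s(r,s)<0$, which proves (iii).

(iv) Put $\alpha=1-A$, $u=2\alpha/\zeta$ and $L(u)=6\ln(1+u)-4u$, and write $L_u=dL/du$. The
function $L$ is concave and $L(0)=0$, so $L-uL_u\ge0$. Also $(1+u)L_u=2-4u$. Hence the maximum of
$L$ is $L(1/2)=\gamma$, and $L_u\ge-2$ for $u\le2$. Since $\omega\ge0$, (\ref{om}) yields
\[
\dot\omega=\zeta(2-4u)-2\alpha^2-(2+4\alpha+\omega)\omega\le\zeta(2-4u)-2\alpha^2-2\omega .
\]
Using $2\dot\alpha=\zeta(1-u)+\alpha^2$, we also find
\[
(\zeta L)^{\textstyle\cdot}=\zeta(2-4u)-2\zeta L+2\alpha\zeta(L-uL_u)+\alpha^2L_u .
\]
As long as $u\le2$, subtraction gives
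$(\omega-\zeta L)^{\textstyle\cdot}\le-2(\omega-\zeta L)$. Both $\omega$ and $u$ vanish at $x=s$,
so $0\le\omega\le\zeta L(u)$ as long as $u\le2$. But $L(6/5)=6(\ln2.2-0.8)<0$, so $u$ never
reaches $6/5$. Both inequalities of (iv) follow.

\medskip
LEMMA 3: In a ball with $|Q(r)|\le Q_*$ we have $w(r)<W(r,a(r))$ for $0<r\le R$.

PROOF OF LEMMA 3: The function $E(r)=w(r)-W(r,a(r))$ is continuous. We claim that its upper right
Dini derivative satisfies
\begin{equation}
rD^+E\le\left(4-\frac{w+W}a\right)E,\qquad0<r<R. \label{dini}
\end{equation}
The RHS equals $f(a,w,\zeta)-f(a,W,\zeta)$. Fix $r$ and let $s$ realize the maximum in (\ref{W}).
Then $U=W\ge3$, so Lemma 2 applies. Recall that $z\le\zeta$. There are two cases.

Suppose first that $A(r,s)>a(r)$. Slightly smaller values of $s$ are then allowed in (\ref{W}), so
$\sigma\ge0$, and $h\ge0$ by (iii). For $0<b\le A$ we get
\[
\frac{\partial}{\partial b}f(b,U,\zeta)=\frac{1+U^2-2\zeta-2b^2}{b^2}\ge\frac h{b^2}\ge0 .
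\]
For $x$ slightly larger than $r$ the same $s$ is still allowed, so $W(x,a(x))\ge U(x,s)$. Hence
\[
rD^+E\le f(a,w,z)-f(A,U,\zeta)\le f(a,w,\zeta)-f(a,U,\zeta),
\]
which is (\ref{dini}).

Suppose next that $A(r,s)=a(r)$. If $s<r$, larger values of $s$ are allowed and $\sigma\le0$. If
$s=r$, then $\sigma=-4$. Together with (ii) this gives $-4\le\sigma\le0$. Define $s(x)\le x$ by
\[
x\left[1-a(x)^2\right]=Q_*^2\left[\frac1{s(x)}-\frac1x\right].
\]
For $x$ near $r$ we have $(x,s(x))\in D$ and $A(x,s(x))=a(x)$, so $W(x,a(x))\ge U(x,s(x))$. By
(\ref{aeq}) and (\ref{As}), the right derivative $s'$ obeys $rA_ss'=(\zeta-z-\mu)/2a$. Therefore
\begin{eqnarray*}
rD^+E&\le&f(a,w,z)-f(a,U,\zeta)-\sigma\,\frac{\zeta-z-\mu}{2a}\\
&=&f(a,w,\zeta)-f(a,U,\zeta)-\frac{(4+\sigma)(\zeta-z)}{2a}+\frac{\sigma\mu}{2a}.
\end{eqnarray*}
Neither of the last two terms is positive, and (\ref{dini}) holds again.

By (\ref{dini}), $E$ multiplied by a positive integrating factor is non-increasing. By
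(\ref{start}) and $W\ge3$, $E$ is negative at arbitrarily small radii. So $E<0$ on $(0,R]$.

\medskip
LEMMA 4: If $Q_*\ge|Q_0|$ and $w_R<W(R,a_R)$, there is a smooth ball with parameters $(M,Q_0,R)$
such that $|Q(r)|\le Q_*$, and $\rho>0$, $p>0$ for $r<R$. If $Q_*=|Q_0|$, its $Q(r)$ is monotone.

PROOF OF LEMMA 4: We may take $Q_0\ge0$. For $(R,s)\in D$, let $y$ solve
\begin{equation}
ry'=f(A(r,s),y,\zeta),\qquad y(R)=w_R
\end{equation}
inwards from $R$. We first choose $s<R$ so that $y$ exists on $[s,R]$ and
\begin{equation}
A(R,s)>a_R,\qquad y>1\ \ {\rm on}\ [s,R],\qquad y(s)<3. \label{choice}
\end{equation}
If $w_R<3$, any $s$ close enough to $R$ will do. If $w_R\ge3$, let $s_0$ realize $W(R,a_R)$, so
that $U(R,s_0)>w_R\ge U(R,R)$. Let $s_1$ be the first value above $s_0$ with $U(R,s_1)=w_R$. For
$s_0<s<s_1$ we have $A(R,s)>a_R$ and $U(R,s)>w_R$, and Lemma 2(i) gives $U\ge3$ on $[s,R]$. As
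$s\to s_1$, the values of $y$ and $U$ at $R$ approach each other. So $y$ exists on $[s,R]$ and
$U-y\to0$ uniformly. Moreover $y<U$, because solutions of the same equation do not cross. Thus
(\ref{choice}) holds for $s$ close to $s_1$.

Now fix $s$ and let $\delta>0$ be small. Choose a smooth $Q(r)$ which vanishes on $[0,s]$, rises
monotonically to $Q_*$ on $[s,s+\delta]$, stays constant up to $R-\delta$, passes monotonically to
$Q_0$ on $[R-\delta,R]$, and is constant beyond. Take
\begin{equation}
\rho=\delta\chi+k_\delta\psi_\delta .
\end{equation}
Here $\chi$ is a fixed smooth function, constant on $[0,s]$, positive for $r<R$ and zero for
$r\ge R$. The function $\psi_\delta\ge0$ is smooth, is supported in $[R-\delta,R]$, and has
$\int8\pi r^2\psi_\delta\,dr=1$. Define $a^2$ by (\ref{aeq}), and fix $k_\delta$ by $a(R)^2=a_R^2$.
Then
\[
k_\delta\to R\left[A(R,s)^2-a_R^2\right]>0\qquad{\rm as}\ \delta\to0,
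\]
so $\rho>0$ for $r<R$. Further, $a^2=1+O(\delta)$ on $[0,s]$ and $a^2=A^2+O(\delta)$ on
$[s,R-\delta]$. On $[R-\delta,R]$, (\ref{aeq}) gives $1-a^2\le R(1-a_R^2)/(R-\delta)$. Hence $a$
has a positive lower bound independent of $\delta$.

Solve (\ref{weq}) inwards with $w(R)=w_R$. On $[s,R]$ the coefficients of this Riccati equation
are uniformly bounded, and they converge in $L^1$ to those of the equation for $y$. By Gronwall's
inequality, $w$ exists on $[s,R]$ for small $\delta$ and $w\to y$ uniformly. The relations
$r\nu'/2=w/a-1$ and $e^{\nu(R)}=a_R^2$ then define a finite $\nu$ on $[s,R]$.

On $[0,s]$ the fluid is uncharged and has constant density. The solution continues there as the
interior Schwarzschild solution
\[
e^{\nu/2}=C_1+\frac{2C_2r^2}{1+a},\qquad\left[e^{\nu/2}\right]'=\frac{2C_2r}a,
\]
with
\[
C_1=\left.e^{\nu/2}\,\frac{1+2a-w}{1+a}\right|_{r=s},\qquad
C_2=\left.e^{\nu/2}\,\frac{w-a}{2s^2}\right|_{r=s}.
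\]
Since $a(s)\to1$ and $1<y(s)<3$, both constants are positive for small $\delta$. So the center is
regular and (\ref{pac}) holds. The solution is also smooth at $r=s$ and $r=R$, because $\rho$ and
$Q$ are smooth.

It remains to check the pressure (\ref{peq}). The field equations imply the equilibrium condition
\begin{equation}
\left[p\,e^{\nu/2}\right]'=\frac{QQ'}{4\pi r^4}\,e^{\nu/2}-\rho\left[e^{\nu/2}\right]'. \label{tov}
\end{equation}
For small $\delta$ we have $w>1\ge a$ on $[s,R]$, and so $\nu'>0$ on $(0,R]$. On $[s+\delta,R)$ the
RHS of (\ref{tov}) is negative, and $p(R)=0$ gives $p>0$ there. On $[s,s+\delta]$ we have
$8\pi r^2p\ge2aw-1-a^2$, and the last expression tends uniformly to $2[y(s)-1]>0$. On $[0,s]$,
(\ref{tov}) shows that $p\,e^{\nu/2}$ is at least its positive value at $s$. The lemma is proven.

\medskip
PROOF OF THE THEOREM: Part (b) is Lemma 3 at $r=R$ together with Lemma 4.

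Consider (a). In any ball $a\le1$, so $g(a,7)\le0$, and (\ref{veq}) gives
\begin{equation}
r(v-7)'\le g(a,v)-g(a,7)=-\frac{v+7-12a}a\,(v-7).
\end{equation}
By (\ref{start}), $v<7$ at arbitrarily small radii. Hence $v<7$ on $(0,R]$, and $w_R+4a_R<7$.

Conversely, suppose that $w_R+4a_R<7$. For large $Q_*$ put
$s=RQ_*^2/[Q_*^2+R^2(1-a_R^2)]$, so that $A(R,s)=a_R$. Then $s\to R$ as $Q_*\to\infty$. Once
$s>R/2$, the function $A$ decreases from $1$ to $a_R$ on $[s,R]$, and $(R,s)\in D$. Now $V=U+4A$
solves $rV'=g(A,V)$ with $V(s,s)=7$. For $a_R\le A\le1$ and $|V-7|\le1$, $g$ is bounded
independently of $Q_*$. Therefore $V(R,s)\to7$, that is, $U(R,s)\to7-4a_R>w_R$. So Lemma 4 applies
when $Q_*$ is large.

By (\ref{bc}), the condition $w_R+4a_R<7$ reads $9a_R^2-14a_R+1-Z<0$. The larger root of this
quadratic exceeds $1$, so the condition is equivalent to
\begin{equation}
a_R>\frac{7-\sqrt{40+9Z}}9. \label{amin}
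\end{equation}
The RHS is positive. Squaring and using $2M/R=1+Z-a_R^2$, we obtain (\ref{main}).

Consider (c), and take $Q_*=|Q_0|$. A monotone $Q(r)$ obeys $|Q(r)|\le Q_*$, and the ball of
Lemma 4 has monotone $Q(r)$. So the exact condition is $w_R<W(R,a_R)$. By scaling we set $R=1$.
Then $(1,s)\in D$ means $\sqrt Z/2<s\le1$. If $w_R<3$, both $w_R<W$ and $w_R<W_1$ hold. If
$w_R\ge3$, (\ref{aw}) gives $a_R\le3-2\sqrt2<2/5$, whereas Lemma 2(iv) gives $A>2/5$ at a maximum
point of (\ref{W1}). In that case $W(1,a_R)=W_1(Z)$. Thus the condition is $w_R<W_1(Z)$, which is
(\ref{onesign}) by (\ref{Mw}).

Finally, $W_1>3$ because $U_s(1,1)<0$, and $W_1\le3+\gamma Z$ by Lemma 2(iv). At $s=2/3$,
(\ref{A}) and (\ref{J}) give
\[
A(1,s)^2=1-\frac Z2,\qquad J(1,s)=\frac12+\left(\frac58-\frac32\ln\frac32\right)Z+O(Z^2).
\]
Hence $W_1\ge U(1,2/3)=3+\gamma Z+O(Z^2)$. This gives (\ref{W1est}) and completes the proof.

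\medskip
COROLLARY: For given $|Q_0|<M$, the radii of balls fill exactly the range
\begin{equation}
R>R_0=M+\kappa\sqrt{M^2-Q_0^2}, \label{R0}
\end{equation}
where equality holds in (\ref{main}) at $R_0$, and $\kappa=\kappa(|Q_0|/M)$ obeys
\begin{equation}
1.01036\ldots=\frac{7\sqrt3}{12}<\kappa\le\frac{7\sqrt{10}-10}{12}=1.01132\ldots \label{kappa}
\end{equation}
The upper value is taken at $Q_0=0$, and the lower one is the limit as $|Q_0|\to M$.

PROOF OF THE COROLLARY: Adding a layer of the exterior metric to a ball gives a larger ball. The
condition $w_R+4a_R<7$ is open in $R$, fails near $R_+$ and holds for large $R$. So the allowed
radii form an interval $(R_0,\infty)$ with $R_0>R_+$. At $R_0$, (\ref{amin}) becomes an equality
and
\[
w_R=7-4a_R=\frac{35+4\sqrt{40+9Z}}9 .
\]
Inserting this in (\ref{Rw}), with $0\le Z<1$, gives (\ref{kappa}). If $|Q_0|\to M$, then
$R_0\to M$ by (\ref{R0}). Hence $Z\to1$, $w_R\to7$ and $\kappa\to7/\sqrt{48}=7\sqrt3/12$.

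\section{Discussions}
\label{sec4}

A. The size of the gap.

Put $\Delta=\sqrt{1-Q_0^2/M^2}$ and $R=(1+\epsilon)R_+$, as in Ref.~\cite{YL}. The range of
$\epsilon$ excluded there ends no later than $\Delta^2/[256(1+\Delta)(1+3\Delta)]$. By the
corollary, the full excluded range is $\epsilon\le(\kappa-1)\Delta/(1+\Delta)$.

For a charge density of one sign, part (c) gives the simple necessary condition
\begin{equation}
1-\frac MR<\left[3+\left(6\ln\frac32-2\right)\frac{Q_0^2}{R^2}\right]
\sqrt{1-\frac{2M}R+\frac{Q_0^2}{R^2}} . \label{simple}
\end{equation}
By (\ref{W1est}), neither constant in the square bracket can be lowered. As $Q_0\to0$, both
(\ref{onesign}) and (\ref{simple}) become Bondi's limit. Since $w_R<3+\gamma$, (\ref{Rw}) shows
that every such ball has
\begin{equation}
R>M+1.045\sqrt{M^2-Q_0^2},
\end{equation}
while all radii $R\ge M+(3/\sqrt8)\sqrt{M^2-Q_0^2}$ do occur ($3/\sqrt8=1.0606\ldots$). The
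constant $\varepsilon_0\simeq1/264$ of Ref.~\cite{GR} is thus raised to $0.045$ for the balls
considered there. For arbitrary charge distributions its best value is $7\sqrt3/12-1$.

In our variables Andr\'easson's inequality is $w_R+a_R\le2$. Parts (a) and (c) tell exactly how
far a perfect fluid ball can exceed it.

\medskip
\noindent B. The limiting configurations.

The balls of Lemma 4 have four regions. The core is uncharged and almost massless, and its
pressure is high. It ends at $r=s$ in a thin layer carrying the charge $Q_*$. Next comes an almost
massless mantle, and last a thin massive layer which also carries the charge $Q_0-Q_*$ (for
$Q_0\ge0$). In the limiting solution $w=3$ in the core, so $e^{\nu/2}\propto r^2$ and
$p=1/(2\pi r^2)$. This is the singular core of Bondi's limiting model$^{\cite{Bondi,KS}}$. For a
small charge of one sign, the bound is reached to first order in $Z$ by placing the whole charge
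at $r=2R/3$.

Internal electric fields matter even when $Q_0=0$. For a ball which is neutral as a whole,
(\ref{main}) reads $2M/R<(28\sqrt{10}-8)/81=0.9943\ldots$, compared with Bondi's
$0.9705\ldots$. The least upper bound of the surface redshift rises from $2+2\sqrt2$ to
$6+2\sqrt{10}$.

\medskip
\noindent C. The role of the assumptions.

The upper bounds use (\ref{weq}) only in the form $rw'\le f$. A tangential pressure $p_T$
different from the radial pressure $p$ adds $8\pi r^2(p_T-p)/a$ to the RHS of (\ref{weq}). So the
theorem holds unchanged for matter with $p_T\le p$.

By Lemma 4, requiring smoothness, or positivity of $\rho$ and $p$, does not improve the bounds.
Further conditions can do so. The balls constructed here have $p>\rho$ in the core, their density
is not monotone, and they need not obey the local bound of charge by mass assumed in
Refs.~\cite{GR,And}. We make no claim about their stability.

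\end{document}
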